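\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{{\sf x}}
\newcommand{\y}{{\sf y}}

\title{General black rings via sigma-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that five-dimensional gravity coupled to $n$ Abelian vector fields and neutral massless scalars, with arbitrary kinetic and Chern-Simons couplings, has a $(2n+3)$-parametric family of regular non-extremal black rings. The mass, two angular momenta, $n$ electric charges and $n$ dipoles are independent. This covers ungauged $N=2$ supergravity with any cubic prepotential, $N=8$ supergravity (57 parameters) and pure Einstein-Maxwell theory. The method uses the curvature of the three-dimensional sigma-model along a seed solution, and needs no Harrison transformations. In $N=2$ theories the seed can have an arbitrarily strong dipole. For symmetric target spaces we also show that every regular tensionless black string with non-zero momentum, whatever its charges, is a limit of exact black rings.
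\end{abstract}

\section{Introduction}

Charged black holes are usually obtained by reducing the field equations along Killing directions. In three dimensions the vectors can be traded for scalars, and the result is a sigma-model. When its target is a symmetric space, the isometries include Harrison transformations, which add charges to a neutral seed \cite{bmg}. This technique is reviewed in \cite{gal}. There the $G_{2(2)}$ model of minimal five-dimensional supergravity \cite{six} and the $SO(4,4)$ model of $U(1)^3$ supergravity \cite{gs} are proposed as a route to the general charged black ring, with or without vector multiplets.

A black ring \cite{er} has horizon topology $S^1\times S^2$. Besides the mass $M$ and the angular momenta $J_1,J_2$, it can carry an electric charge $Q_I$ and a magnetic dipole $q^I$ for each of the $n$ vector fields \cite{emp}. One therefore expects $2n+3$ parameters. This was conjectured for $n=3$ by Elvang, Emparan and Figueras \cite{eef}, and Larsen \cite{lar} argued that in $N=8$ supergravity 21 parameters remain modulo duality. The vacuum family is due to Pomeransky and Sen'kov \cite{ps}. Feldman and Pomeransky \cite{fp} found the general solution of the $U(1)^3$ theory in closed form; see \cite{st} for a later construction in the minimal theory. Duality rotations of the $U(1)^3$ solution account for nine of Larsen's 21 parameters.

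Much less is known when the target space is not symmetric, as is the case for a generic Calabi-Yau compactification. Even in Einstein-Maxwell theory, electrically charged rotating rings have been found in the test field approximation \cite{op} and numerically \cite{kks}, but not in closed form. Thin rings can be approached by matched asymptotic expansions \cite{ehnor}, recently applied to the general black string of minimal supergravity \cite{abmt}. These expansions give approximate solutions.

Here we prove that the full $(2n+3)$-parametric family exists for any $n$ and any couplings (Theorem 2). It passes through the Emparan-Reall rings and, in every $N=2$ theory, through Emparan's dipole rings. For symmetric targets we prove that black strings with finite charges of any kind can be bent into exact rings, the balance condition being the vanishing of the tension at leading order (Theorem 3). These are existence theorems, and we do not obtain closed formulas.

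We use the description of black holes as harmonic maps with prescribed singularities, and the maximum principle for non-positively curved targets. Both go back to Weinstein \cite{wei}, and were applied to five-dimensional vacuum gravity and minimal supergravity in \cite{kwy,akk}, where conical singularities are allowed. Axis regularity for the four-dimensional vacuum problem was studied in \cite{lt}, and reading an axial operator as a higher-dimensional Laplacian is a classical device. Two observations make the present extension possible. The curvature need only be non-positive along the seed, where it turns out to be independent of the theory. Near the axes the equations are triangular with respect to the root grading, which gives smoothness for all couplings at once.

\section{Three-dimensional sigma-model}

\subsection{Dimensional reduction}

Consider the action
\begin{equation}\label{act}
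S=\frac1{16\pi G_5}\int\Big(R\star1-\frac12g_{ij}\,dX^i\wedge\star dX^j-\frac12a_{IJ}F^I\wedge\star F^J-\frac16C_{IJK}F^I\wedge F^J\wedge A^K\Big),
\end{equation}
where $I=1,\dots,n$. The matrices $g_{ij}(X)$ and $a_{IJ}(X)$ are smooth and positive definite on an open subset of a Euclidean space, and $C_{IJK}$ is any constant symmetric tensor. We fix the value $X_\infty$ of the scalars at infinity. The field equations are invariant under the scaling $ds^2\to c^2ds^2$, $A^I\to cA^I$.

We look for solutions depending only on the Weyl coordinates $\rho\ge0$ and $z$:
\begin{equation}\label{ans}
\begin{split}
ds^2&=\lambda_{ab}(d\varphi^a+w^adt)(d\varphi^b+w^bdt)+\tau^{-1}\big[-\rho^2dt^2+\e^{2\gamma}(d\rho^2+dz^2)\big],\\
A^I&=\psi^I_a(d\varphi^a+w^adt)+b^Idt .
\end{split}
\end{equation}
Here $a,b=1,2$, and we parametrize
\[
\lambda=\e^{U_1}(d\varphi^1)^2+\e^{U_2}(d\varphi^2+\omega\,d\varphi^1)^2,\qquad \tau=\det\lambda .
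\]
The reduction on the two angles is carried out in \cite{gs} for the $U(1)^3$ model. The calculation does not use the special form of its couplings. For a suitable orientation the dualization equations read
\begin{equation}\label{dual}
dw^a=\rho\tau^{-1}\lambda^{ab}*V_b,\qquad db^I+\psi^I_a\,dw^a=\rho\tau^{-1}a^{IJ}*G_J,
\end{equation}
where $*$ acts in the $(\rho,z)$ plane and
\[
G_I=d\mu_I+\tfrac12C_{IJK}\epsilon^{ab}\psi_a^Jd\psi_b^K,\qquad
V_a=d\chi_a-\psi_a^I\big(d\mu_I+\tfrac16C_{IJK}\epsilon^{bc}\psi_b^Jd\psi_c^K\big).
\]

Introduce one-forms labelled by the positive roots $m=(m_1,m_2)$ of $G_2$, which we call weights:
\begin{equation}
\begin{aligned}
\theta^{(1,-1)}&=d\omega,&\theta^{(0,1)}&=d\psi_2,&\theta^{(1,0)}&=d\psi_1-\omega\,d\psi_2,\\
\theta^{(1,1)}&=G,&\theta^{(1,2)}&=V_2,&\theta^{(2,1)}&=V_1-\omega V_2 .
\end{aligned}
\end{equation}
The first two are closed, and
\begin{align*}
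d\theta^{(1,0)}&=-\theta^{(1,-1)}\wedge\theta^{(0,1)},&
d\theta^{(1,1)}_I&=C_{IJK}\,\theta^{(1,0)J}\wedge\theta^{(0,1)K},\\
d\theta^{(1,2)}&=-\theta^{(0,1)I}\wedge\theta^{(1,1)}_I,&
d\theta^{(2,1)}&=-\theta^{(1,0)I}\wedge\theta^{(1,1)}_I-\theta^{(1,-1)}\wedge\theta^{(1,2)}.
\end{align*}
Thus $(\omega,\psi,\mu,\chi)$ are coordinates of an element $N$ of a nilpotent group, $\theta=N^{-1}dN$, and the Lie algebra is graded by the weights. The target space metric is
\begin{equation}\label{tgt}
dl^2=B(dU,dU)+\frac12g_{ij}dX^idX^j+\frac12\sum_m\e^{-m\cdot U}\,\theta^m\!\cdot a_m\theta^m,
\end{equation}
where $B(u,u)=\frac14[u_1^2+u_2^2+(u_1+u_2)^2]$. The matrix $a_m$ is $a_{IJ}$ for $m=(1,0),(0,1)$, it is $a^{IJ}$ for $m=(1,1)$, and it is $1$ otherwise. Left translations of $N$ are isometries. So are the rescalings
\begin{equation}\label{resc}
U\to U+s,\qquad\theta^m\to\e^{m\cdot s/2}\theta^m .
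\end{equation}

The field equations say that $\Phi=(U,X,N)$ is an axisymmetric harmonic map from flat $\mathbb R^3$. Put $P_m=\e^{-m\cdot U}a_m\theta^m$ and $\Div\theta=\rho^{-1}\partial_j(\rho\,\theta_j)$, and let $\la\,,\ra$ be the scalar product of one-forms in the plane. Then
\begin{equation}\label{eom}
\begin{gathered}
2B(\Div dU,\cdot)=-\frac12\sum_m\la\theta^m,P_m\ra\,m,\qquad
\Div P_m=\sum_{m'}\big\la({\rm ad}\,\theta^{m'})^T,P_{m+m'}\big\ra,\\
\Div dX^i+\Gamma^i_{jk}\la dX^j,dX^k\ra=\frac12g^{ij}\sum_m\e^{-m\cdot U}\la\theta^m,(\partial_ja_m)\theta^m\ra .
\end{gathered}
\end{equation}
These equations are covariant under conformal changes of coordinates in the plane. Given a solution, $w$ and $b$ follow from (\ref{dual}), and $\gamma$ follows from
\begin{equation}\label{gam}
\partial\gamma=\rho\,dl^2(\partial\Phi,\partial\Phi),\qquad(\partial_\rho^2+\partial_z^2)\gamma=-\tfrac12|d\Phi|^2,\qquad\partial=\tfrac12(\partial_\rho-i\partial_z).
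\end{equation}
The second equation is a consequence of the first.

\subsection{Curvature along a seed}

Let $\mathcal R$ be the curvature tensor of (\ref{tgt}). We say that a map $\Phi$ has \emph{property} (K) if $\la\mathcal R(Y,Z)Z,Y\ra\le0$ for every $Z$ in the image of $d\Phi$ and every $Y$ at the same point.

In $N=2$ supergravity with vector multiplets \cite{gst} the scalars lie on the hypersurface $\mathcal V\equiv\frac16C_{IJK}X^IX^JX^K=1$. One has $a_{IJ}=-\partial_I\partial_J\ln\mathcal V$, and $g$ is the restriction of $a$. Minimal supergravity is embedded by taking $X=X_\infty$ and $A^I\propto X^I_\infty$.

\begin{lemma}
Property {\rm(K)} holds

{\rm(i)} for every map, if the target is a symmetric space of non-compact type;

{\rm(ii)} for vacuum solutions ($X=X_\infty$, $\psi=\mu=0$) in any theory (\ref{act});

{\rm(iii)} for solutions of minimal supergravity in any $N=2$ theory.
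\end{lemma}

Case (i) includes the $N=2$ theories based on Euclidean Jordan algebras and the supergravities with $N>2$ \cite{bmg,cjlp}. The target of the $N=8$ theory is $E_{8(8)}/SO(16)$.

\begin{proof}
Case (i) is standard. In the other two cases the map takes values in a locus $\mathcal M_0$, which is $SL(3,\mathbb R)/SO(3)$ or $G_{2(2)}/SO(4)$ respectively. Expand (\ref{tgt}) in the coordinates that vanish on $\mathcal M_0$. We shall find no linear terms, so $\mathcal M_0$ is totally geodesic. The quadratic terms determine the equation of geodesic deviation normal to $\mathcal M_0$, and hence the operator $\mathcal R(\cdot,Z)Z$ on normal vectors for $Z$ tangent to $\mathcal M_0$. It is enough to split them into blocks, each of which is flat or occurs in a model of type (i).

In case (ii) choose a basis with $a_{IJ}(X_\infty)=\delta_{IJ}$. The quadratic terms are
\[
\tfrac12g_{ij}(X_\infty)dX^idX^j+\sum_I\Big(\tfrac12\lambda^{ab}d\psi_a^Id\psi_b^I+\tfrac12\tau^{-1}d\mu_I^2-\tau^{-1}\lambda^{ab}\psi_a^I\,d\mu_I\,d\chi_b\Big).
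\]
The first block is flat. The tensor $C_{IJK}$ has dropped out, and each term of the sum is the same as in minimal supergravity.

In case (iii) choose a basis $I=(0,i)$ with $X_\infty=(1,0,\dots,0)$ and
\[
\mathcal V=(X^0)^3-X^0\sum_i(X^i)^2+\tfrac16C_{ijk}X^iX^jX^k .
\]
The normal coordinates are $X^i,\psi_a^i,\mu_i$. The last term of $\mathcal V$ changes $a_{00}$, $a_{0i}$ and $a_{ij}$ at orders three, two and one respectively. It changes $G_i$ at order two and $V_a$ at order three. It therefore enters (\ref{tgt}) only at the third order. Without it the metric is $O(n-1)$-invariant, so there are no linear terms, and the quadratic terms are a sum of $n-1$ copies of one block which does not depend on the theory. This block occurs in the $U(1)^3$ model, whose target is $SO(4,4)/(SO(4)\times SO(4))$ \cite{gs}.
\end{proof}

Hypermultiplets add a flat block and can be included without change.

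\section{Rods}

\subsection{Boundary conditions}

We use the scaling symmetry to put the horizon on the segment $\rho=0$, $|z|\le1$. For a ring, $\partial/\partial\varphi^1$ vanishes on the outer rod $z\le-1$ and on the inner rod $1\le z\le\ell$; these are the rods of type 1. The vector $\partial/\partial\varphi^2$ vanishes on the rod $z\ge\ell$, of type 2. We give $\varphi^1$ the period $2\pi$ and $\varphi^2$ the period $4\pi\ell$. The value $\ell=\infty$ describes a black string along $\varphi^2$. Put $r=(\rho^2+z^2)^{1/2}$ and
\begin{equation}
s(z_0)=\sqrt{\rho^2+(z-z_0)^2}-(z-z_0),\qquad f_2=\frac{s(\ell)}{2\ell},\qquad f_1=\frac{\rho^2s(1)}{s(-1)f_2},
\end{equation}
with $f_2=1$ for a string. The function $f_a$ vanishes like $\rho^2$ on the rods of type $a$, and $\ln f_a$ is harmonic elsewhere. The map $\Phi^0$ with $U_a=\ln f_a$, $X=X_\infty$, $N=1$ is the static vacuum ring \cite{weyl} or the Schwarzschild string.

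Cover the half-plane by conformal charts $(x_1,x_2)$ of unit size, each representing a region of size comparable with $1+r$. Near an endpoint $z_0=\pm1,\ell$ take $z-z_0+i\rho={\rm const}\cdot(x_1+ix_2)^2$. Elsewhere take $x$ to be affine in $(z,\rho)$. A \emph{boundary coordinate} is one that vanishes on a rod or on the horizon. A function or a form is \emph{regular} if it is smooth in every chart and invariant under reflection of the boundary coordinates.

Let $c_a$ be the maximum of $f_a$ in a chart. Then $f_a/c_a$ is a positive regular function, multiplied by $x_j^2$ if $x_j=0$ is a rod of type $a$. These positive functions and their inverses are bounded with all derivatives, uniformly in the chart and in $\ell\ge\ell_0>1$.

For a weight $m$ write $m^\pm_a=\max(\pm m_a,0)$, $|m|=m^++m^-$ and $f^e=f_1^{e_1}f_2^{e_2}$. We assign the weight $0$ to $U$ and $X$. For a collection $v=(v^m)$ of functions with the above reflection symmetry, and a fixed $0<\alpha<1$, define
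\begin{equation}
\|v\|_{k,\delta}=\sup_{\rm charts}(1+r)^\delta\sum_m\big\|c^{|m|/2}v^m\big\|_{C^{k,\alpha}} .
\end{equation}
By (\ref{resc}) we may set $c_a=1$ when working in one chart, and we do so. We write $f^+v$ for the Lie algebra element with components $f^{m^+}v^m$, $m\ne0$.

The charges are inserted through a model for $N$. Let $p=(q,k)$, where $q$ has weight $(1,0)$ and $k$ has components of weights $(1,1)$, $(1,2)$ and $(2,1)$. These are $2n+2$ constants. Let $\zeta$ be a smooth function of $z/\sqrt{1+r^2}$, equal to $1$ when the argument is below $-\frac12$ and to $0$ when it is above $\frac12$. Let $\tilde\zeta=\zeta+(1-\zeta)\eta(r/\ell)$, where the cutoff $\eta$ vanishes on $[0,2]$ and equals $1$ on $[3,\infty)$. Set
\begin{equation}
N_p=\exp(\tilde\zeta q)\exp(\zeta k).
\end{equation}
We call a map \emph{admissible} if
\begin{equation}\label{adm}
U_a=\ln f_a+u_a,\qquad N=N_p\exp(f^+v),\qquad v^0=(u,X-X_\infty),
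\end{equation}
with $v$ regular and all the norms $\|v\|_{k,\delta}$ finite. We take $\delta=0.8$ for rings and $\delta=0.99$ for strings.

For an admissible map
\begin{equation}\label{type}
\theta^m=f^{m^+}\Theta^m,\qquad\Theta^m=\text{regular form}+\sum_{a:\,m_a>0}(\text{regular function})\,d\ln f_a ,
\end{equation}
where the coefficients and their derivatives are $O(r^{-\delta})$ in the charts. To see this, note first that (\ref{type}) holds for $d(f^+v)$. It also holds for $N_p^{-1}dN_p$, with coefficients $O(1/r)$ uniformly in $\ell$. Indeed, its component $q\,d\tilde\zeta$ is supported in $r\le3\ell$, away from the rods of type 1, where $f_1\gtrsim(1+r)^2$. Its other components are supported away from all the rods, where $f_1f_2\gtrsim(1+r)^2$ and $f_a\gtrsim1$.

Finally, (\ref{type}) is preserved by commutators with $f^+v$. If $m=m'+m''$, the commutator produces the extra factor $f^e$ with
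\begin{equation}\label{e}
2e=|m'|+|m''|-|m| .
\end{equation}
The components $e_a$ are non-negative integers, and $e_a\ge1$ if $m'_a>0\ge m_a$, which removes any pole not allowed in (\ref{type}). For the same reason the elements $\exp(f^+v)$ are closed under multiplication.

\subsection{Five-dimensional fields}

\begin{lemma}
An admissible harmonic map defines a solution of (\ref{act}) which is asymptotically flat (transversally, for a string) and stably causal outside a smooth non-degenerate horizon. It is smooth everywhere, except for a possible conical singularity on the inner rod of a ring. The components of $q$ are the dipoles. For a ring, those of $k$ are the charges $Q_I$ and the angular momenta $J_a$, up to non-zero factors depending on $\ell$.
\end{lemma}

\begin{proof}
The forms $\tau^{-1}\lambda^{ab}V_b$ and $\tau^{-1}a^{IJ}G_J$ are combinations of $\Theta^{(2,1)}$, $\Theta^{(1,2)}$ and $\Theta^{(1,1)}$ with regular coefficients. The operation $\rho\,*$ removes their poles and leaves regular forms with no component along the horizon. By (\ref{dual}), $w^a$ and $b^I$ are regular and constant on the horizon. We choose the integration constants so that $w$ and $A_t$ vanish at infinity.

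Let $\gamma^0$ belong to $\Phi^0$. In every chart the two-metric $\tau^{-1}\e^{2\gamma}(d\rho^2+dz^2)$ of $\Phi^0$ is a positive regular multiple of $dx_1^2+dx_2^2$. To extend this to $\Phi$, subtract the equations (\ref{gam}) for the two maps. The double poles cancel, since $\theta^m$ contributes with the factor $f^{|m|}$.

Away from the endpoints, the first equation now shows that $\gamma-\gamma^0$ is regular. In an endpoint chart $\rho\propto x_1x_2$, and it gives
\[
|d(\gamma-\gamma^0)|\le C\,\frac{|x_1x_2|}{|x|}\Big(1+\frac{|x|}{|x_1|}+\frac{|x|}{|x_2|}\Big)\le C'.
\]
The second equation has a regular right-hand side. The isolated singularity at the endpoint is therefore removable, and $\gamma-\gamma^0$ is regular there too. At infinity its gradient is $O(r^{-1-\delta})$, and we normalize it to tend to zero. The solution then approaches $\Phi^0$ at the rate $r^{-\delta}$. For a ring, $r$ is proportional to the square of the four-dimensional radius.

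The cone angle on a rod of type $a$ is measured by
\[
\beta_a=2\gamma+2\ln\rho-U_1-U_2-U_a .
\]
Substituting $U=(2\ln\rho,0)+W$ in (\ref{gam}), the terms linear in $\partial W$ cancel and we get
\begin{equation}\label{beta}
\partial\beta_1=2\rho\Big[B(\partial W,\partial W)+\frac12g_{ij}\partial X^i\partial X^j+\frac12\sum_m\e^{-m\cdot U}\theta^m(\partial)\cdot a_m\theta^m(\partial)\Big].
\end{equation}
By (\ref{type}) the derivative of $\beta_1$ along a rod of type 1 vanishes. The same argument applies to $\beta_2$. On the semi-infinite rods the constants agree with those of $\Phi^0$, so these rods have no conical singularity. There remains one number,
\[
\beta=\beta_1\big|_{\text{inner rod}},
\]
which is the integral of (\ref{beta}) along any arc from the outer rod to the inner one.

A regular function is a smooth function of the squares of the boundary coordinates. If $x_j=0$ is a rod of type $a$, then $x_j^2d\varphi^a$ is a smooth form, $\omega$ is divisible by $x_j^2$ when $a=1$, and $\psi_a$ is a constant plus a regular multiple of $x_j^2$. When the cone angles are correct, the metric and the fields $F^I$ are therefore smooth on the axes and at their intersection. The constant values of $\psi_1$ on the two rods of type 1 differ by $q$, which is the dipole.

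If $x_j=0$ is the horizon, then $w$ and $b$ are constant up to regular multiples of $x_j^2$. Also $\gamma$ is constant on the horizon by (\ref{gam}), and the surface gravity is $\e^{-\gamma}>0$. In corotating angles and Kruskal coordinates, $x_j^2$ and $x_j^2dt$ are smooth, so the solution extends through a bifurcate horizon, including its poles. Outside it $g^{tt}=-\tau/\rho^2<0$, so $t$ is a global time function. In particular there are no Dirac-Misner strings.

The charge $Q_I$ and the Komar integral $J_a$ of a ring are proportional to the integrals of $G_I$ and $V_a$ over a large semicircle. The model $N_p$ contributes the components of $k$. The term $d(f^+v)$ integrates to zero, since these components of $f^+v$ vanish at both ends. The remaining terms are $O(r^{3/2-2\delta})+O(r^{1/2-\delta})$, and vanish in the limit because $\delta>3/4$.
\end{proof}

We call an admissible harmonic map a \emph{regular black ring} if $\ell<\infty$ and $\beta=0$, and a \emph{regular black string} if $\ell=\infty$.

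By (\ref{eom}), $u_a$ obeys a Poisson equation in $\mathbb R^3$ with an integrable source of order $r^{-2-2\delta}$. Hence $u_a={\rm const}/r+O(r^{-2\delta})$, and this expansion may be differentiated. The constant is an integral of the source, so it depends smoothly on $p$ and on $v$ in the norm $\|\cdot\|_{2,\delta}$. In particular $g_{tt}=-1+h/r+o(1/r)$, and the Komar mass of a ring, $M=3\pi\ell h/2G_5$, is a smooth function of these data.

The boundary conditions (\ref{adm}) are the usual ones, as the following converse shows.

\begin{lemma}
Take a solution (\ref{ans}) with the above rods, in which $u$, $X$, $\omega/f_1$, $\psi$, $w$ and $b$ are regular. Suppose that $\psi_a$ is constant on each rod of type $a$, and that $w$ and $b$ are constant on the horizon. Then $\theta$ has the form (\ref{type}). If $u$, $X-X_\infty$ and the coefficients in (\ref{type}) are $O(r^{-\delta})$ with their derivatives, the map is admissible after a constant left translation.
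\end{lemma}

\begin{proof}
The first claim follows by solving (\ref{dual}) for $V$ and $G$. An exact form of the type (\ref{type}) is the differential of a constant plus $f^{m^+}$ times a regular function, as one sees by integrating from the rod, or radially from an endpoint.

Integrate $N^{-1}dN=\theta$ in this way, starting from the simple roots and proceeding in order of height. Near each of the half-axes $z\ge1$ and $z\le-1$ this gives $N=N_\pm\exp(f^+v)$ with constant $N_\pm$. A left translation makes $N_+=1$, and for a string also makes $\psi_2$ vanish at infinity. Then $N_-$ can be taken in the form $\exp(q)\exp(k)$, which defines $p$. The decay of $v$ follows by integrating along the arcs $r={\rm const}$ from the rods on which its components vanish. For a string, $\psi_2$ is integrated from infinity.
\end{proof}

\section{Solving the sigma-model equations}

\subsection{Equations near the axis}

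Let $\Phi$ be admissible, not necessarily harmonic. For $y=(y^m)$ define a nearby map $\Phi_y$ by
\[
(U,X)\to(U,X)+y^0,\qquad N\to N\exp(f^+y).
\]
Let $E(\Phi)=(E^m)$ denote the equations (\ref{eom}), written with the Euclidean metric of the chart. We normalize $E^0$ to begin with $\Div\Theta^0$, where $\Theta^0=(du,dX)$. For $m\ne0$ we multiply the equation for $P_m$ by $f^{-m^-}\e^{m\cdot u}a_m^{-1}$. Let $L$ be the derivative of $E(\Phi_y)$ at $y=0$, and put
\begin{equation}
(L_0y)^m=f^{-|m|}\Div\big(f^{|m|}dy^m\big).
\end{equation}

Near a boundary point, $L_0$ equals
\begin{equation}\label{bes}
\sum_j\Big(\partial_j^2+\frac{k_j}{x_j}\partial_j\Big)
\end{equation}
up to first-order terms with smooth coefficients. Here $k_j=1+2|m_a|$ if $x_j=0$ is a rod of type $a$ through the point, $k_j=1$ if it is the horizon, and $k_j=0$ otherwise. This is the Laplacian on rotationally invariant functions in $\mathbb R^{k_1+1}\times\mathbb R^{k_2+1}$. The $C^{k,\alpha}$ norms of an even function and of its invariant lift are equivalent, and $x_j^{-1}\partial_j$ maps even $C^{k+2,\alpha}$ functions boundedly to $C^{k,\alpha}$. So the usual Schauder theory \cite{gt} applies to (\ref{bes}). We count $x_j^{-1}\partial_jy$, together with the second derivatives, as \emph{leading terms}.

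\begin{lemma}
In each chart, $E(\Phi_y)$ is a linear combination of the leading terms with coefficients smooth in $(x,y)$, plus a smooth function of $(x,y,\partial y)$. At $y=0$ the leading terms, with coefficients frozen at any boundary point, form a triangular system with diagonal entries (\ref{bes}).
\end{lemma}

\begin{proof}
We have $P_m=f^{m^-}\e^{-m\cdot u}a_m\Theta^m$ and $\Div d\ln f_a=0$. Therefore
\begin{equation}\label{E}
E^m=\Div\Theta^m+\la d\ln f^{m^-},\Theta^m\ra+\sum_{m''=m+m'}c\,f^e\la\Theta^{m'},\Theta^{m''}\ra .
\end{equation}
The weights in the sum may be zero, the coefficients $c$ are smooth functions of $u$ and $X$, and $e$ is again given by (\ref{e}).

A double pole on a rod of type $a$ requires $m'_a>0$ and $m''_a>0$. In that case $e_a=\min(m'_a,m''_a)\ge1$, and the pole is cancelled. The second term has no double pole, since $\Theta^m$ has no pole where $m_a<0$. The product $\la d\ln f_1,d\ln f_2\ra$ is regular, because the two rods meet orthogonally in the chart. Every remaining pole multiplies a regular form, whose normal component vanishes on the rod. Lastly, $\Div(c\,d\ln f_a)=\la dc,d\ln f_a\ra$. For the map $\Phi_y$, the form $\Theta$ is affine in $dy$, and the coefficients of its poles do not contain $dy$. This proves the first claim.

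The linearization of $\Theta^m$ is
\[
dy^m+y^m\,d\ln f^{m^+}+\sum_{m'+m''=m}f^e[\Theta^{m'},y^{m''}].
\]
Inserted in the first two terms of (\ref{E}), the first two terms here give $L_0y$, up to a regular term of order zero. Every other term of $(Ly)^m$ containing derivatives of $y$ is a regular multiple of $f^e\la\Theta^{m'},dy^{m''}\ra$, with $e$ as in (\ref{e}).

Such a term is leading at a boundary point only if $m'_a>0$ for some rod through that point. Its frozen coefficient is non-zero only if $e_a=0$, that is $|m_a|=|m'_a|+|m''_a|$, for every rod through the point. Summing over these rods gives $\sum_a|m_a|>\sum_a|m''_a|$. The frozen system is thus triangular when the components are ordered by $\sum_a|m_a|$.
\end{proof}

It follows that $y\mapsto E(\Phi_y)$ is a smooth map from a ball in the norm $\|\cdot\|_{2,\delta}$ to the space with the norm $\|\cdot\|_{0,\delta}$. The Dirichlet problem for the frozen system on a disc can be solved one component at a time. Freezing coefficients as usual, we obtain on any smaller part of a chart
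\begin{equation}\label{sch}
\|y\|_{C^{2,\alpha}}\le C\big(\|Ly\|_{C^{0,\alpha}}+\|y\|_{C^0}\big).
\end{equation}
The same estimate holds for the operators $L_t=(1-t)L_0+tL$, $0\le t\le1$, which have the same structure.

It also follows that a $C^{2,\alpha}$ solution of $E(\Phi_y)=0$ is regular. Suppose $y\in C^{k,\alpha}$ with $k\ge2$, and fix a boundary point. Absorbing a constant into $\Phi$, we may assume that $y$ vanishes there. Multiply $y$ by a cutoff supported in a small disc. The product solves a linear equation with right-hand side in $C^{k-1,\alpha}$. After the disc is dilated to unit size, the operator is a small perturbation of the frozen system. Its Dirichlet problem is then uniquely solvable both in $C^{2,\alpha}$ and in $C^{k+1,\alpha}$, so $y\in C^{k+1,\alpha}$. The new norm is bounded by a multiple of $\|y\|_{C^{k,\alpha}}+\|E(\Phi)\|_{C^{k-1,\alpha}}$, uniformly in the chart. Hence the decay at infinity passes to all derivatives.

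\subsection{Existence}

\begin{proposition}
Let $\Phi$ be admissible and have property {\rm(K)}. There are constants $\epsilon,C>0$ such that, if $\|E(\Phi)\|_{0,\delta}\le\epsilon$, then $L$ is invertible with $\|L^{-1}\|\le C$. Moreover the ball $\|y\|_{2,\delta}\le2C\epsilon$ contains exactly one $y$ for which $\Phi_y$ is harmonic. This map is admissible, and $\|y\|_{2,\delta}\le2C\|E(\Phi)\|_{0,\delta}$.

The constants depend only on the theory, on bounds for $p$ and $\|v\|_{4,0}$, on a compact set containing the values of $X$, and on a lower bound for $\ell-1$.
\end{proposition}

\begin{proof}
Let $Y$ be the vector field along $\Phi$ defined by the variation $y$. Its orthonormal components are comparable with $f^{|m|/2}y^m$. Every point of a chart is within a small distance $\sigma$ of a point where both $f_a\gtrsim\sigma^2$. The term $\|y\|_{C^0}$ in (\ref{sch}) is therefore at most $C\sigma\|y\|_{C^1}+C_\sigma\sup|Y|$. Taking the weighted supremum over the charts, with $\sigma$ small, gives
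\begin{equation}\label{est1}
\|y\|_{2,\delta}\le C\big(\|Ly\|_{0,\delta}+\sup(1+r)^\delta|Y|\big).
\end{equation}

The covariant linearization of the harmonic map equation in $\mathbb R^3$ is
\[
\mathcal J=\nabla^2Y+\sum_j\mathcal R(Y,\partial_j\Phi)\partial_j\Phi .
\]
Up to the normalization of the components, it differs from $Ly$ by a term bounded by $|Y|$ times the harmonic map operator of $\Phi$. This is because the connection coefficients of (\ref{tgt}) in the orthonormal frame built from $\theta$ depend only on $X$. Let $d$ be the distance to the nearest endpoint. Converting from the chart metrics to that of $\mathbb R^3$, we find
\[
|\mathcal J|\le\frac{C\Lambda}{d\,(1+r)^{1+\delta}},\qquad\Lambda=\|Ly\|_{0,\delta}+\epsilon\|y\|_{2,\delta}.
\]
Property (K) and Kato's inequality give $\Delta|Y|\ge-|\mathcal J|$ off the axis. Since $|Y|$ is bounded and a line has zero capacity, this holds on all of $\mathbb R^3$. As $|Y|$ vanishes at infinity, it is bounded by the Newtonian potential of $|\mathcal J|$. For $0<\delta<1$ this potential is at most $C\Lambda(1+r)^{-\delta}$, uniformly in $\ell$. Inserting this in (\ref{est1}) and taking $\epsilon$ small, we obtain
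\begin{equation}\label{est2}
\|y\|_{2,\delta}\le C\|Ly\|_{0,\delta}.
\end{equation}

It remains to show that $L$ is onto. The estimate (\ref{est2}) also holds for $L_0$, since $Y=f^{|m|/2}y^m$ turns it into $\Delta-|\nabla\ln f^{|m|/2}|^2$, to which the maximum principle applies. To solve $L_0y=S$, first solve the Dirichlet problem in a large half-disc by the Lax-Milgram lemma, with the measure $\rho f^{|m|}d\rho\,dz$. In each chart the solution lifts to a weak solution of a uniformly elliptic equation, so it is of class $C^{2,\alpha}$. The maximum principle bound is independent of the radius, and we can pass to the limit. Thus $L_0$ is invertible.

The coefficients of $L-L_0$ tend to zero at infinity. This follows from the decay of $v$ and $\Theta$, and from the orthogonality of the gradients of $r+z$ and $r-z$, which controls $\la d\ln f_1,d\ln f_2\ra$. Split $y$ into a part supported far away, estimated with $L_0^{-1}$, and a compactly supported part, estimated with (\ref{sch}). This gives
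\[
\|y\|_{2,\delta}\le C\big(\|L_ty\|_{0,\delta}+\max_K|y|\big)
\]
for some compact set $K$. Hence all the $L_t$ are semi-Fredholm, and they have the index of $L_0$, which is zero. By (\ref{est2}), $L$ is invertible.

By Lemma 4 the second derivative of $y\mapsto E(\Phi_y)$ is bounded in terms of the stated data. After decreasing $\epsilon$, the map $y\mapsto y-L^{-1}E(\Phi_y)$ is a contraction of the stated ball. Its fixed point is regular and decays with all derivatives, as shown in Section 4.1.
\end{proof}

\section{Black rings}

\subsection{Deformations of a seed}

\begin{theorem}
Let $\Phi$ be a regular black ring with property {\rm(K)}. The admissible harmonic maps near $\Phi$, together with their rescalings, form a smooth manifold of dimension $2n+4$. The scale, $\ell$, $q^I$, $Q_I$, $J_1$ and $J_2$ are coordinates on it. If $d\beta\ne0$ at $\Phi$, the regular black rings among them form a smooth manifold of dimension $2n+3$.
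\end{theorem}

\begin{proof}
To vary $p$, replace $N_p$ in (\ref{adm}) and keep $v$. The form $N_p^{-1}dN_p$ is polynomial in $p$, with coefficients $O(1/r)$ in the charts.

To vary $\ell$, use the diffeomorphism $(\rho,z)\mapsto(\rho,z+s\,\kappa(\rho,z))$. Here $\kappa$ equals $1$ near the endpoint $\ell$, is supported in a small neighbourhood of it, and is independent of $\rho$ near the axis. Pull back the problem with endpoint $\ell+s$ to the original half-plane. The pulled-back $f_a$ differ from the original ones by positive regular factors, and their logarithms are harmonic for the pulled-back metric. This metric is regular, and it is unchanged near the endpoints and at infinity. The pole counting of Lemma 4 is therefore unaffected.

Thus $E$ is a smooth function of $(s,p,y)$. It vanishes at the seed, where its $y$-derivative is invertible by Proposition 1. The implicit function theorem gives a locally unique solution $y(s,p)$, depending smoothly on the parameters. It is admissible by Section 4.1, and Lemma 2 identifies $p$ with the charges. By (\ref{beta}), $\beta$ is a smooth function on this family, which gives the last statement.
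\end{proof}

The same argument with $\ell=\infty$ shows that a regular black string with property (K) lies in a locally unique smooth family of regular strings, with coordinates $p$.

\subsection{Arbitrary vector multiplets}

As a seed we take the dipole ring \cite{emp} of Einstein-Maxwell theory:
\begin{equation}\label{dip}
\begin{split}
ds^2={}&-\frac{F_\y H_\x}{F_\x H_\y}\Big(dt+CR\,\frac{1+\y}{F_\y}\,d\varphi^2\Big)^2\\
&+\frac{R^2F_\x H_\x H_\y^2}{(\x-\y)^2}\Big[\frac{G_\x(d\varphi^1)^2}{F_\x H_\x^3}+\frac{d\x^2}{G_\x}-\frac{d\y^2}{G_\y}-\frac{G_\y(d\varphi^2)^2}{F_\y H_\y^3}\Big],
\end{split}
\end{equation}
where the angles are to be rescaled to our periods. Here
\[
F_\x=1+\lambda_0\x,\quad G_\x=(1-\x^2)(1+\nu_0\x),\quad H_\x=1-\mu_0\x,\quad C^2=\lambda_0(\lambda_0-\nu_0)\frac{1+\lambda_0}{1-\lambda_0},
\]
with $0<\nu_0<\lambda_0<1$ and $0\le\mu_0<1$. The exterior is $|\x|\le1$, $-1/\nu_0\le\y\le-1$. The potential is
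\[
A\propto R\,\sqrt{\mu_0(\mu_0+\nu_0)\frac{1-\mu_0}{1+\mu_0}}\;\frac{1+\x}{H_\x}\,d\varphi^1 .
\]
Since $F\wedge F=0$, this also solves minimal supergravity. For $\mu_0=0$ it is the Emparan-Reall ring, which solves every theory (\ref{act}).

The matrix $\lambda$ is diagonal. It is positive off the axes, because
\begin{multline*}
\lambda_{22}=\frac{R^2F_\x H_\x(-1-\y)}{H_\y(\x-\y)^2}\bigg[\frac{(1-\y)\big(1-\lambda_0\nu_0-(\lambda_0-\nu_0)\y\big)}{1-\lambda_0^2}\\
+\frac{C^2(-1-\y)(1-\x)}{(1+\lambda_0)F_\x}\Big(\frac{\x-\y}{F_\x}+\frac{1-\y}{1+\lambda_0}\Big)\bigg].
\end{multline*}
The rod parameter is $\ell=1/\nu_0$. The coordinates $\x$ and $\y$ are ratios of affine functions of the distances to the three endpoints \cite{har}, so they are regular. The hypotheses of Lemma 3 can now be read off from (\ref{dip}), with decay $1/r$ and smooth dependence on the parameters. Comparing the cone angles at $\x=\pm1$ gives
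\begin{equation}\label{bal}
\e^\beta=\frac{1+\lambda_0}{1-\lambda_0}\Big(\frac{1-\mu_0}{1+\mu_0}\Big)^3\Big(\frac{1-\nu_0}{1+\nu_0}\Big)^2 .
\end{equation}
The equation $\beta=0$ determines $\lambda_0$ for all $\nu_0$ and $\mu_0$.

\begin{theorem}
{\rm(a)} In any theory (\ref{act}), and for any $X_\infty$, every balanced Emparan-Reall ring lies in a smooth $(2n+3)$-dimensional manifold of regular black rings. If $\nu_0\ne1/2$, the quantities $M,J_1,J_2,Q_I,q^I$ are local coordinates on it.

{\rm(b)} In any $N=2$ supergravity, every balanced ring (\ref{dip}) with $A^I\propto X^I_\infty$ lies in such a manifold. The same quantities are local coordinates for an open dense set of $(\nu_0,\mu_0)$.
\end{theorem}

\begin{proof}
Property (K) holds by Lemma 1. By local uniqueness, the nearby solutions (\ref{dip}), balanced or not, belong to the manifold of Theorem 1. In case (a) we use only those with $\mu_0=0$. By (\ref{bal}), $\partial\beta/\partial\lambda_0\ne0$, so the regular rings form a manifold of dimension $2n+3$.

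In case (a), the $2n+1$ coordinate functions $q^I,Q_I,J_1$ vanish on the explicit family, along which $d\beta\ne0$. They therefore remain independent on the hypersurface $\beta=0$. On the balanced Emparan-Reall family one has \cite{emp}
\[
J_2^2/M^3\propto(1+\nu_0)^3/\nu_0 ,
\]
which is stationary only at $\nu_0=1/2$. For other values of $\nu_0$, this family supplies arbitrary variations of $M$ and $J_2$ with the other charges fixed. So all $2n+3$ differentials are independent.

In case (b) we argue in the same way with the $2n$ functions $Q_I$, $J_1$ and the components of $q^I$ transverse to $X^I_\infty$. On the balanced family, $M$, $J_2$ and the remaining dipole are analytic functions of $(R,\nu_0,\sqrt{\mu_0})$. The first two are even in $\sqrt{\mu_0}$, and the dipole has a simple zero at $\sqrt{\mu_0}=0$. Their Jacobian is thus non-zero at $\mu_0=0$, $\nu_0\ne1/2$, and hence on an open dense set.
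\end{proof}

By the scaling symmetry, any prescribed values of $Q_I$, $q^I$ and $J_1$ are carried by regular black rings of all sufficiently large masses. In Einstein-Maxwell theory we obtain a five-parametric family. In $N=8$ supergravity $n=27$, and the family has 57 parameters. Subtracting the dimension 36 of the group $USp(8)$ which fixes $X_\infty$ gives Larsen's number 21 \cite{lar}.

\subsection{Thin rings}

For symmetric targets the seed can be any black string. Its asymptotic expansion has the form $U=(2\ln\rho,0)+(h_1,h_2)/r+\cdots$, so that $g_{tt}=-1+(h_1+h_2)/r+\cdots$. The gravitational tension \cite{ho} is a positive multiple of
\begin{equation}
T=h_1-h_2 .
\end{equation}
The momentum is a multiple of the coefficient $h_0$ in $g_{t2}=h_0/r+\cdots$. We call a family of strings continuous if $p$ and $v$ vary continuously (in $C^\infty$ on compact sets) and each norm $\|v\|_{k,0.99}$ is bounded.

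\begin{theorem}
Suppose that the target space has non-positive curvature.

{\rm(a)} Take a compact continuous family of regular black strings. For all large $\ell$, each of them determines an admissible harmonic map with the rods of a ring and the same $p$. This map depends continuously on the string and converges to it on compact sets as $\ell\to\infty$. Uniformly in the family,
\begin{equation}\label{ten}
\beta=-T/\ell+O(\ell^{-1.04}).
\end{equation}

{\rm(b)} Every regular black string with $T=0$ and $h_0\ne0$ is a limit of regular black rings, one for each sufficiently large $\ell$. The nearby tensionless strings with the same horizon rod form a manifold of dimension $2n+1$, and each of them is such a limit.
\end{theorem}

\begin{proof}
(a) Multiply the functions $u$, $X-X_\infty$ and $f^+v$ of the string by a cutoff which equals $1$ for $r\le\ell/4$ and $0$ for $r\ge\ell/2$. Insert them in (\ref{adm}), now with the functions $f_a$ and $N_p$ of the ring. This gives an admissible map $\Phi$, with bounds independent of $\ell$.

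For $r\le\ell/4$ it differs from the string only by
\[
U\to U+(-1,1)\ln f_2,\qquad\ln f_2=-z/\ell+O(r^2/\ell^2).
\]
In these charts $E(\Phi)=O\big(\ell^{-1}(1+r)^{1-0.99}\big)$, because $E$ vanishes both when $f_2=1$ and when $\Theta=0$. For $r\ge\ell/4$ we have simply $E(\Phi)=O(r^{-0.99})$. Hence $\|E(\Phi)\|_{0,0.8}=O(\ell^{-0.19})$. For large $\ell$, Proposition 1 gives a harmonic map $\Phi_y$ with
\[
\|y\|_{2,0.8}=O(\ell^{-0.19}).
\]
It depends continuously on the string, since it is the fixed point of a contraction.

We compute $\beta$ by integrating (\ref{beta}) over the semicircle of radius $r_*=\ell^{0.48}$. The bracket in (\ref{beta}) is a quadratic form in the vector $\Psi$ made of $\partial W$ and the orthonormal components of $\partial X$ and $\theta(\partial)$. On the semicircle $\Psi=\Psi_s+\Psi_f+\Psi'$, where $\Psi_s$ is the value for the string and $\Psi_f=(-1,1)\,\partial\ln f_2$. The sizes are
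\[
|\Psi_s|=O(r_*^{-1.99}),\qquad|\Psi_f|=O(\ell^{-1}),\qquad|\Psi'|=O(\ell^{-0.19}r_*^{-1.8}).
\]
The remainder $\Psi'$ contains the effect of $y$, and the smaller effect of $f_2$ on the factors $\e^{-m\cdot U}$.

The term quadratic in $\Psi_s$ integrates to zero exactly, since the string has no conical singularity. Every other product contributes at most $r_*^2$ times its size:
\[
\Psi_f\Psi_f:\ \ell^{-1.04},\qquad\Psi_s\Psi':\ \ell^{-1.0492},\qquad\Psi_f\Psi':\ \ell^{-1.094},\qquad\Psi'\Psi':\ \ell^{-1.148}.
\]
In the remaining product $\Psi_f\Psi_s$ we may replace $\ln f_2$ by $-z/\ell$, and the $W$ of the string by $(h_1,h_2)/r$. The error in $\beta$ is $O(\ell^{-1.4})$. Since $B\big((-1,1),(h_1,h_2)\big)=-T/4$, this product gives
\[
\partial\beta_1=\frac T\ell\,\rho\,\partial z\,\partial\frac1r,\qquad\text{that is}\qquad d\beta_1=\frac T{2\ell}\sin\vartheta\,d\vartheta ,
\]
where $z=r_*\cos\vartheta$. Integration from $\vartheta=\pi$ to $\vartheta=0$ yields (\ref{ten}).

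(b) Boost the string in the $(t,\varphi^2)$ plane with a small rapidity $\sigma$. The Weyl coordinates and the rods are unchanged. The new $\lambda/f$ data remain positive, by compactness and by the asymptotic form of the metric. The new $w$ and $b$ are constant on the horizon, because its generator is a constant combination of the Killing vectors. By Lemma 3 the boosted strings form a smooth family of regular strings.

The $1/r$ coefficients of $g_{tt}$ and $g_{22}$ both change by $2h_0\sigma$ to first order. Since $T$ is the first of these minus twice the second, $dT/d\sigma=-2h_0\ne0$. So $T$ changes sign at $\sigma=0$. By (\ref{ten}) and the intermediate value theorem, for every large $\ell$ there is a $\sigma_\ell$ with $\beta=0$, and $\sigma_\ell\to0$.

Finally, the boosted strings belong to the smooth $(2n+2)$-dimensional family described after Theorem 1, so $dT\ne0$ on that family near the given string. Its zero set has dimension $2n+1$, and the same argument applies to a transversal curve through each of its points.
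\end{proof}

Together with $\ell$ and the scale, these rings again depend on $2n+3$ parameters, and no charge is assumed to be small compared with the mass. Black strings with general charges are known in closed form \cite{cbsv,cc}. The theorem applies to those which satisfy the conditions of Lemma 3.

As a check, the Schwarzschild string boosted with rapidity $\sigma$ has $T=2(1-\sinh^2\sigma)$. It is the limit of (\ref{dip}) with $\mu_0=0$, $\lambda_0=\nu_0\cosh^2\sigma$ and $\nu_0=1/\ell$. Then (\ref{bal}) gives $\beta\simeq2(\sinh^2\sigma-1)/\ell$, in agreement with (\ref{ten}).

\section{Conclusions}

We have shown that black rings with independent mass, angular momenta, charges and dipoles exist in every five-dimensional theory of the form (\ref{act}), and in particular in ungauged supergravity with any number of vector multiplets. The symmetry of the target space is not needed for this. When it is present, the resulting curvature bound allows any regular tensionless string with momentum to be used as a seed.

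Our families are obtained near a known ring or at large radius. We have not determined the full range of their parameters, nor whether their extremal limits include the supersymmetric rings.

\end{document}
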